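\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bs}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dleq}{\mathrel{\dot{\leq}}}

\title{A Short Proof of the Capacity Theorem for the Semideterministic
Broadcast Channel with Partial Message Side-Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Bracher and Wigger's capacity theorem for the
semideterministic broadcast channel (SD-BC) with a common message and partial
message side-information (P-MSI). The direct part uses a superposition code
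from which the deterministic receiver obtains only a list. It is shown that a
list suffices whenever it is short compared to the number of outputs that the
encoder can produce at this receiver: the receiver commits to a random entry of
every list, and the encoder picks an input for which that entry is right.

Three first-moment bounds make up the error analysis, and the two auxiliary
rates are read off from the theorem. No mutual covering lemma, rate-splitting,
or Fourier-Motzkin elimination is needed. In the converse, one telescoping
identity yields four elementary bounds, whose sums give all the constraints
that involve auxiliary random variables.
\end{abstract}

\section{Introduction}

We give a short proof of the theorem of Bracher and Wigger \cite[Theorem~2]{BW}
that determines the capacity region of the semideterministic broadcast channel
(SD-BC) with \emph{partial message side-information (P-MSI)}
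(Theorem~\ref{th:cap}). The theorem is proved in full, with a common message
and with side-information at both receivers. It extends the results of Marton
\cite{Marton} and of Gelfand and Pinsker \cite{GP}, and the feedback results of
\cite{BW}, which we do not revisit, are built on it.

The two earlier proofs of the direct part that we know of use Marton coding, in
which two satellite codebooks share a cloud-center and the encoder searches
them for a jointly typical pair. Bracher and Wigger analyze the search by a
second-moment calculation with five cases, and they then eliminate three
auxiliary rates from ten inequalities. Asadi, Ong, and Johnson \cite{AOJ} use
rate-splitting, invoke the mutual covering and packing lemmas \cite{EK}, and
eliminate four auxiliary rates. For channels without side-information, Liu,
Cuff, and Verd\'u \cite{LCV} found a first-moment proof of the mutual covering
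lemma, and Li and Anantharam \cite{LA} replaced that lemma by Poisson matching.
Their bounds still have four and three free code parameters, respectively, to
be eliminated. The schemes in \cite{AOJ,LCV,LA} work for every broadcast
channel. We instead exploit from the outset that one output is deterministic,
with the following gains:
\begin{itemize}
\item The deterministic receiver needs no satellite codebook and only has to
produce a list (Lemma~\ref{le:list}). What remains to be analyzed is a
superposition code whose encoder performs no search.
\item There is nothing to eliminate. The code has two auxiliary rates, and up
to a small margin they are the slacks in two of the theorem's constraints.
\item The converse needs one identity in place of a separate chain-rule
expansion for each of the two main sum-rate bounds.
\end{itemize}

Several ingredients are borrowed. Labeling the outputs of a deterministic
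receiver at random is the classical binning argument for deterministic
broadcast channels (see \cite{Cover}); Lemma~\ref{le:list} draws each label
from a list that depends on the output. The estimate in its proof is the usual
covering estimate, and our first-moment bound on a mixture of output PMFs is a
two-layer version of one in \cite{LCV}. For channel coding via Markov's
inequality see \cite{LF}. From \cite{BW} we take the idea of having several
cloud-centers per message, the auxiliary random variables of the converse, and
the argument that the input can be a function of $(Y,U)$. The identity in the
converse is that of Csisz\'ar, K\"orner, and Marton
\cite[Chapters~15 and~17]{CK}, proved by telescoping as in \cite{Kramer}. What
we believe to be new is the reduction to list decoding and the explicit code
that it makes possible.

After fixing notation, we recall the model in Section~\ref{sec:model}.
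Section~\ref{sec:pmsi} states the theorem, proves the reduction, and explains
the code. Appendix~\ref{app:proof} completes the proof.

\subsection{Notation and Preliminaries}

All alphabets are finite, logarithms are to base two, and
$[1:K]=\{1,\ldots,K\}$. Bold letters stand for $n$-tuples, and we write
$Z^{i}=(Z_1,\ldots,Z_i)$ and $Y_i^n=(Y_i,\ldots,Y_n)$. A probability mass
function (PMF) $p$ with bold arguments is a product, e.g.,
$p(\bs y|\bs u)=\prod_i p(y_i|u_i)$. The symbol $\epsilon_n$ denotes a
deterministic null sequence, not always the same one, and $a_n\dleq b_n$ means
that $a_n\leq 2^{n\epsilon_n}b_n$.

Besides the basic properties of entropy, we use the weak law of large numbers,
the inequalities of Markov and Fano, and Carath\'eodory's theorem: a convex
combination of points in a $d$-dimensional affine space is a convex combination
of at most $d+1$ of them. Shannon's single-user coding theorem covers the case
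where one receiver has nothing to decode.

\section{Channel Model}\label{sec:model}

The channel is memoryless and has no feedback. On input $x\in\cX$,
Receiver~$\cY$ observes $f(x)$, and Receiver~$\cZ$ observes a symbol drawn from
$W(z|x)$. We write $W(y,z|x)$ for the joint law of the two outputs, and we
apply $f$ to tuples componentwise.

There are five independent and uniform messages
$M,M_\cY^{(p)},M_\cY^{(c)},M_\cZ^{(p)},M_\cZ^{(c)}$ of nonnegative rates
$R,R_\cY^{(p)},R_\cY^{(c)},R_\cZ^{(p)},R_\cZ^{(c)}$, where a message of rate
$r$ has $\lfloor 2^{nr}\rfloor$ values. For $\nu\in\{\cY,\cZ\}$ let
$M_\nu=(M_\nu^{(p)},M_\nu^{(c)})$ and $R_\nu=R_\nu^{(p)}+R_\nu^{(c)}$. We
abbreviate
\[
C=\bigl(M,M_\cY^{(c)},M_\cZ^{(c)}\bigr),\qquad
D=\bigl(C,M_\cZ^{(p)}\bigr),\qquad
S=\bigl(D,M_\cY^{(p)}\bigr),
\]
and use lower-case letters for the values of these tuples and their components.

A \emph{code} maps $S$ deterministically to an input $\bs X$. Receiver~$\cY$
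estimates $(M,M_\cY)$ from $(\bs Y,M_\cZ^{(c)})$, and Receiver~$\cZ$ estimates
$(M,M_\cZ)$ from $(\bs Z,M_\cY^{(c)})$. Rates are \emph{achievable} if the
smallest probability, over all codes, that either estimate is wrong vanishes as
$n\to\infty$. The achievable rate-tuples and their limits form the capacity
region $\mathscr C_{\textnormal{P-MSI}}$.

\section{The SD-BC with P-MSI}\label{sec:pmsi}

\subsection{Capacity Region and Reduction to List Decoding}

\begin{theorem}[Capacity with P-MSI; Bracher and Wigger \cite{BW}]\label{th:cap}
A rate-tuple lies in $\mathscr C_{\textnormal{P-MSI}}$ if and only if
\begin{subequations}\label{eq:reg}
\begin{align}
R+R_\cY &\leq H(Y)\label{eq:r1}\\
R+R_\cZ &\leq I(U;Z)\label{eq:r2}\\
R+R_\cY+R_\cZ^{(p)} &\leq I(V;Y)+H(Y|U)+I(U;Z|V)\label{eq:r3}\\
R+R_\cY^{(p)}+R_\cZ &\leq H(Y|U)+I(U;Z)\label{eq:r4}\\
2R+R_\cY+R_\cZ &\leq I(V;Y)+H(Y|U)+I(U;Z)\label{eq:r5}
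\end{align}
\end{subequations}
hold under some PMF that factors as
\begin{equation}\label{eq:pmf}
p(v,u,x,y,z)=p(v,u)\,p(x|u)\,W(y,z|x).
\end{equation}
Requiring that $X$ be a function of $(Y,U)$ leaves the region unchanged.
\end{theorem}

\begin{proof}
The proof, which uses Lemma~\ref{le:list} below, is in Appendix~\ref{app:proof}.
\end{proof}

For the direct part we relax the notion of a code in two ways. In a \emph{list
code} the encoder draws its input from a conditional PMF $q(\bs x|s)$, and
Receiver~$\cY$ outputs a set $\cL(\bs y,m_\cZ^{(c)})$ of pairs $(m,m_\cY)$.
Receiver~$\cZ$ still outputs a single estimate. Let $q(\bs y|s)$ be the induced
conditional PMF of $\bs Y=f(\bs X)$.

\begin{lemma}[A list suffices]\label{le:list}
Let $0<\epsilon<1$. Suppose that for some list code the following three
conditions hold simultaneously with probability at least $1-\epsilon^2$:
\begin{enumerate}
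\item Receiver~$\cZ$ decodes correctly;
\item $(M,M_\cY)\in\cL(\bs Y,M_\cZ^{(c)})$;
\item $|\cL(\bs Y,M_\cZ^{(c)})|\cdot q(\bs Y|S)\leq\epsilon$.
\end{enumerate}
Then some code with the same blocklength and message sets has error probability
at most $3\epsilon$.
\end{lemma}

\begin{proof}
Call $\bs x$ \emph{good} for $s$ if, when $S=s$ and $\bs x$ is sent, the three
conditions hold simultaneously with probability at least $1-\epsilon$. Let
$\gamma(s)$ be the $q(\cdot|s)$-probability of the good inputs, and let
$\cG(s)$ be their image under $f$. By Markov's inequality,
$\E[1-\gamma(S)]\leq\epsilon$. Conditions~2 and~3 depend only on $(s,\bs y)$,
so they hold for every $\bs y\in\cG(s)$.

Keep the decoder of Receiver~$\cZ$. Define that of Receiver~$\cY$ by drawing,
independently for each $(\bs y,m_\cZ^{(c)})$, a uniform entry of
$\cL(\bs y,m_\cZ^{(c)})$; if the list is empty, any estimate will do. Call $s$
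\emph{missed} if no $\bs y\in\cG(s)$ is decoded, with side-information
$m_\cZ^{(c)}$, to $(m,m_\cY)$. This happens with probability
\[
\prod_{\bs y\in\cG(s)}\biggl(1-\frac1{|\cL(\bs y,m_\cZ^{(c)})|}\biggr)
\stackrel{(a)}\leq \prod_{\bs y\in\cG(s)}e^{-q(\bs y|s)/\epsilon}
\stackrel{(b)}\leq e^{-\gamma(s)/\epsilon}
\stackrel{(c)}\leq 1-\gamma(s)+\epsilon,
\]
where $(a)$ uses Condition~3; $(b)$ uses that every good input maps into
$\cG(s)$; and $(c)$ uses the convexity of the exponential and
$e^{-1/\epsilon}\leq\epsilon$. We can therefore fix a decoder that misses at
most a fraction $2\epsilon$ of all $s$. For every other $s$, send a good input
whose image is decoded to $(m,m_\cY)$. Receiver~$\cY$ is then right, and
Receiver~$\cZ$ errs with probability at most $\epsilon$.
\end{proof}

\subsection{Intuition on the Code}

We apply the lemma to a superposition code that does not encode $M_\cY^{(p)}$
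at all. Each value of $C$ has $2^{n\kappa}$ cloud-centers $\bs v$. Each value
of $D=(C,M_\cZ^{(p)})$ has $2^{n\lambda}$ satellites $\bs u$, which are
scattered over these clouds, and the encoder uses one of them at random.

Each satellite gives the encoder about $2^{nH(Y|U)}$ outputs to choose from. We
therefore make $\lambda$ as large as Receiver~$\cZ$ can tolerate, namely the
slack in \eqref{eq:r2}. The encoder then has up to $2^{nh}$ choices, where
$h=H(Y|U)+\lambda$.

Receiver~$\cY$ lists every message that has a cloud-center compatible with its
output. More clouds help Receiver~$\cZ$ tell the satellites apart, but they
lengthen this list. We make $\kappa$ as large as a list of size $2^{nh}$
allows, and this value turns out to be the slack in \eqref{eq:r5}.

Each remaining constraint has its own role. By \eqref{eq:r3}, Receiver~$\cZ$
can distinguish the satellites within a cloud. By \eqref{eq:r4}, the list has
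room for all values of $M_\cY^{(p)}$. And by \eqref{eq:r1}, enough of the
encoder's choices lead to distinct outputs.

\appendix

\section{Proof of Theorem~\ref{th:cap}}\label{app:proof}

\subsection{Direct Part}

Fix a PMF \eqref{eq:pmf} and rates satisfying \eqref{eq:reg}. If $R+R_\cY=0$ or
$R+R_\cZ=0$, then at most one receiver has a message, and the single-user
coding theorem applies, because $I(U;Z)\leq I(X;Z)$ and $H(Y)=I(X;Y)$.
Otherwise every left-hand side in \eqref{eq:reg} is positive, so scaling the
rates by a factor just below one makes every inequality strict. As
$\mathscr C_{\textnormal{P-MSI}}$ is closed, we may thus assume that the slacks
$\Delta_1,\ldots,\Delta_5$ (right-hand side minus left-hand side) of
\eqref{eq:r1}--\eqref{eq:r5} all exceed $3\delta$ for some $\delta>0$. Set
\[
\lambda=\Delta_2-\delta,\qquad \kappa=\Delta_5-3\delta,\qquad h=H(Y|U)+\lambda.
\]
Then $\lambda$ and $\kappa$ are positive, and
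\begin{equation}\label{eq:kappa}
\kappa=h+I(V;Y)-R-R_\cY-2\delta.
\end{equation}
Let $L=\lceil 2^{n\lambda}\rceil$ and $K=\lceil 2^{n\kappa}\rceil$. We construct
a random list code.

\medskip
\textit{Codebook Generation:} For each $c$ and $k\in[1:K]$, independently draw
a cloud-center $\bs v(c,k)$ from $p(\bs v)$. Then, independently for each
$(c,m_\cZ^{(p)})$ and $\ell\in[1:L]$, pick a \emph{parent} $k$ uniformly from
$[1:K]$ and draw a satellite $\bs u(c,m_\cZ^{(p)},\ell)$ from
$p(\bs u|\bs v(c,k))$. Codewords with different indices count as different.

\textit{Encoding:} Given $s$, pick $\ell$ uniformly from $[1:L]$ and draw the
input from $p(\bs x|\bs u(c,m_\cZ^{(p)},\ell))$. Thus
\begin{equation}\label{eq:mix}
q(\bs y|s)=\frac1L\sum_{\ell=1}^L p\bigl(\bs y\big|\bs u(c,m_\cZ^{(p)},\ell)\bigr).
\end{equation}

\textit{Decoding:} Among the satellites whose index agrees with $M_\cY^{(c)}$,
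Receiver~$\cZ$ finds one that maximizes $p(\bs Z|\bs u)$, and it reads
$(m,m_\cZ)$ off the index. The list $\cL=\cL(\bs Y,M_\cZ^{(c)})$ of
Receiver~$\cY$ consists of all $(m,m_\cY)$ such that, with
$c=(m,m_\cY^{(c)},M_\cZ^{(c)})$, some $k$ satisfies
\begin{equation}\label{eq:test}
p\bigl(\bs Y\big|\bs v(c,k)\bigr)\geq 2^{-n(H(Y|V)+\delta)}.
\end{equation}

\textit{Analysis of the Error Probability:} Probabilities now include the draw
of the codebook. Let $\bs U$ be the satellite that the encoder picks, and let
$\bs V$ be its cloud-center. Since the pick does not depend on the codebook,
$(\bs V,\bs U,\bs X,\bs Y,\bs Z)$ is IID according to \eqref{eq:pmf}. Let
$\rho$ be the sum of $p(\bs Z|\bs u)/p(\bs Z|\bs U)$ over all other satellites
that Receiver~$\cZ$ considers. This receiver is right whenever $\rho<1$.

We bound the means of $\rho$, $q(\bs Y|S)$, and $|\cL|$ conditional on $F$,
where $F$ comprises $S$, the picked $\ell$, the parent of $\bs U$, and
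$(\bs V,\bs U,\bs X,\bs Y,\bs Z)$. Given $F$, every cloud-center other than
$\bs V$ has PMF $p(\bs v)$. Every satellite other than $\bs U$ has PMF
$p(\bs u)$ if $c\neq C$, and PMF
\[
\tfrac1K\,p(\bs u|\bs V)+\bigl(1-\tfrac1K\bigr)\,p(\bs u)
\]
if $c=C$, since it then shares the parent of $\bs U$ with probability $1/K$. By
\eqref{eq:pmf}, the conditional mean of $p(\bs Z|\bs u)$ is hence $p(\bs Z)$ in
the first case and at most $p(\bs Z|\bs V)/K+p(\bs Z)$ in the second, and
likewise for $\bs Y$. It follows that
\begin{subequations}\label{eq:means}
\begin{align}
\E[\rho\mid F]
&\stackrel{(a)}\leq 2^{n(R+R_\cZ)}L\,\frac{p(\bs Z)}{p(\bs Z|\bs U)}
 +2^{nR_\cZ^{(p)}}\frac LK\,\frac{p(\bs Z|\bs V)}{p(\bs Z|\bs U)}\\
\E[q(\bs Y|S)\mid F]
&\stackrel{(b)}\leq \frac{p(\bs Y|\bs U)}L+\frac{p(\bs Y|\bs V)}K+p(\bs Y)\\
\E\bigl[|\cL|\bigm|F\bigr]
&\stackrel{(c)}\leq 2^{nR_\cY^{(p)}}
 +2^{n(R+R_\cY)}K\,p(\bs Y)\,2^{n(H(Y|V)+\delta)}.
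\end{align}
\end{subequations}
Here $(a)$ holds because Receiver~$\cZ$ considers at most $2^{n(R+R_\cZ)}L$
satellites, at most $2^{nR_\cZ^{(p)}}L$ of them with $c=C$; and $(b)$ follows
from \eqref{eq:mix}. For $(c)$, note that Receiver~$\cY$ tests at most
$2^{n(R+R_\cY^{(c)})}K$ cloud-centers besides $\bs V$. By Markov's inequality,
each of these passes \eqref{eq:test} with conditional probability at most
$p(\bs Y)\,2^{n(H(Y|V)+\delta)}$, and a cloud-center that passes adds at most
$2^{nR_\cY^{(p)}}$ entries to the list.

With probability tending to one, two things happen. By Markov's inequality,
none of $\rho$, $q(\bs Y|S)$, and $|\cL|$ exceeds $n$ times its conditional
mean. By the law of large numbers, $p(\bs Y|\bs V)$ is within a factor
$2^{n\epsilon_n}$ of $2^{-nH(Y|V)}$, and similarly for the other five
likelihoods in \eqref{eq:means}. On this event, substituting $\lambda$ and
\eqref{eq:kappa} into \eqref{eq:means} and using $I(U;Z|V)=H(Z|V)-H(Z|U)$
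gives, term by term,
\begin{subequations}\label{eq:exps}
\begin{alignat}{2}
\rho &\dleq 2^{-n\delta}+2^{-n(\Delta_3-2\delta)}
 &&\dleq 2^{-n\delta}\label{eq:e1}\\
q(\bs Y|S) &\dleq 2^{-nh}+2^{-n(h+\Delta_1-2\delta)}+2^{-nH(Y)}
 &&\dleq 2^{-n\min\{h,H(Y)\}}\label{eq:e2}\\
|\cL| &\dleq 2^{n(h+\delta-\Delta_4)}+2^{n(h-\delta)}
 &&\dleq 2^{n(h-\delta)}.\label{eq:e3}
\end{alignat}
\end{subequations}
Trivially, also $|\cL|\leq 2^{n(R+R_\cY)}\leq 2^{n(H(Y)-\delta)}$. Together
with \eqref{eq:e2} and \eqref{eq:e3}, this yields
\begin{equation}\label{eq:prod}
|\cL|\cdot q(\bs Y|S)\dleq 2^{-n\delta}.
\end{equation}

Fix $\epsilon\in(0,1)$. For large $n$, the above event implies the three
conditions of Lemma~\ref{le:list}: the first by \eqref{eq:e1}, the second
because $\bs V$ passes \eqref{eq:test}, and the third by \eqref{eq:prod}. For
all large $n$, some realization of the codebook therefore meets the hypothesis
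of the lemma, and we obtain a code with error probability at most $3\epsilon$.
Since $\epsilon$ was arbitrary, the rates are achievable.

\subsection{Converse}

Consider codes whose error probability vanishes. Let $Q$ be uniform on $[1:n]$
and independent of everything else, and define
\[
T=(Q,Z^{Q-1},Y_{Q+1}^n),\quad V=(C,T),\quad U=(D,T),\quad
(X,Y,Z)=(X_Q,Y_Q,Z_Q).
\]
The PMF factors as in \eqref{eq:pmf}. Indeed, $V$ is a function of $U$; the
pair $(U,X)$ is a function of $(S,Q,Z^{Q-1})$; and given this triple, $(Y,Z)$
has law $W(\cdot,\cdot|X)$.

For $G\in\{C,D\}$ and $i\in[1:n]$, the chain rule gives
\[
H(Z^{i-1},Y_i^n|G)-H(Z^i,Y_{i+1}^n|G)
=H(Y_i|G,Z^{i-1},Y_{i+1}^n)-H(Z_i|G,Z^{i-1},Y_{i+1}^n).
\]
Summed over $i$, the left-hand side telescopes to $H(\bs Y|G)-H(\bs Z|G)$. Hence
\begin{equation}\label{eq:sigma}
\sigma_G:=\tfrac1nH(\bs Y|G)-H(Y|G,T)=\tfrac1nH(\bs Z|G)-H(Z|G,T)\geq0,
\end{equation}
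where the inequality holds because $\frac1nH(\bs Z|G)=H(Z|G,Q,Z^{Q-1})$.

Apply Fano's inequality to $(M,M_\cY^{(c)})$ given $M_\cZ^{(c)}$, to
$(M,M_\cZ^{(c)})$ given $M_\cY^{(c)}$, to $M_\cZ^{(p)}$ given $C$, and to
$M_\cY^{(p)}$ given $D$. With \eqref{eq:sigma}, $H(\bs Y)\leq nH(Y)$, and
$H(\bs Z)\leq nH(Z)$, we find
\begin{subequations}\label{eq:fano}
\begin{alignat}{2}
R+R_\cY^{(c)}-\epsilon_n &\leq \tfrac1n\bigl[H(\bs Y)-H(\bs Y|C)\bigr]
 &&\leq I(V;Y)-\sigma_C\label{eq:f1}\\
R+R_\cZ^{(c)}-\epsilon_n &\leq \tfrac1n\bigl[H(\bs Z)-H(\bs Z|C)\bigr]
 &&\leq I(V;Z)-\sigma_C\label{eq:f2}\\
R_\cZ^{(p)}-\epsilon_n &\leq \tfrac1n\bigl[H(\bs Z|C)-H(\bs Z|D)\bigr]
 &&= I(U;Z|V)+\sigma_C-\sigma_D\label{eq:f3}\\
R_\cY^{(p)}-\epsilon_n &\leq \tfrac1nH(\bs Y|D)
 &&= H(Y|U)+\sigma_D.\label{eq:f4}
\end{alignat}
\end{subequations}
Now add these bounds, using $I(V;Z)+I(U;Z|V)=I(U;Z)$ and
$\sigma_C,\sigma_D\geq0$. Up to vanishing terms, the second and third give
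\eqref{eq:r2}; all but the second give \eqref{eq:r3}; all but the first give
\eqref{eq:r4}; and all four give \eqref{eq:r5}. For \eqref{eq:r1}, Fano's
inequality gives $R+R_\cY-\epsilon_n\leq\frac1nH(\bs Y)\leq H(Y)$. Thus, for
every $\epsilon>0$, each point of $\mathscr C_{\textnormal{P-MSI}}$ satisfies
\eqref{eq:reg} to within $\epsilon$ under some PMF \eqref{eq:pmf}.

\medskip
\textit{Passing to the Limit:} The right-hand sides of \eqref{eq:reg} depend
only on $p(x)$, $H(Y|U)$, $H(Z|U)$, $H(Y|V)$, and $H(Z|V)$. Hold $p(x|u)$
fixed. By Carath\'eodory's theorem, each $p(u|v)$ can be replaced by a PMF with
at most $|\cX|+2$ atoms without changing $p(x|v)$, $H(Y|U,V=v)$, or
$H(Z|U,V=v)$. By the same theorem, $p(v)$ can then be replaced by a PMF with at
most $|\cX|+4$ atoms without changing $p(x)$ or the four entropies. So the
alphabets of $V$ and $U$ can be fixed independently of $\epsilon$. The PMFs
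\eqref{eq:pmf} on these alphabets form a compact set, and by continuity one of
them satisfies \eqref{eq:reg} exactly.

\textit{Making $X$ a Function of $(Y,U)$:} Given a PMF \eqref{eq:pmf}, let $A$
be a table, independent of $(V,U,Y)$, with independent entries
$A_{y,u}\sim p(x|y,u)$. Setting $X=A_{Y,U}$ and passing $X$ through the channel
reproduces the law of $(V,U,X,Y,Z)$. Let $U'=(U,A)$. Then $X$ is a function of
$(Y,U')$. Since $V$ and $Y$ are independent given $U'$, so are $V$ and $X$, and
\eqref{eq:pmf} holds with $U'$ in place of $U$. Finally, $H(Y|U')=H(Y|U)$ and
$H(Z|U')\leq H(Z|U)$, so no right-hand side of \eqref{eq:reg} decreases. \qed

\end{document}
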